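\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{CP}^n}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{The Nirenberg problem on complex projective spaces:\\ peaks and index counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the equation $(\omega+dd^c\vp)^n=Ke^{-(n+1)\vp}\omega^n$ on $\PP$, which for $n=1$ is Nirenberg's problem of prescribed Gauss curvature. Without symmetry or pinching assumptions, we show that a constant plus a sum of narrow radial peaks can be prescribed if and only if the centres of the peaks span $\PP$. For generic $K$ near a constant we extend the Chang--Yang index criterion to all $n$, with a count that runs over linear subspaces of every dimension. We also prove that the prescribable functions are dense in $C^{0,\beta}$ for all $\beta<1$, but not in $C^2$.
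\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the K\"ahler version of the Nirenberg problem. Let $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and let $\omega=dd^c\log|z|^2$ be the Fubini--Study form of unit volume on $\PP$. Given a smooth function $K>0$, one looks for a smooth $\vp$ with
\begin{equation}\label{eq:main}
\omega_\vp^n=K\,e^{-(n+1)\vp}\,\omega^n,\qquad \omega_\vp:=\omega+dd^c\vp>0 .
\end{equation}
If there is one, we call $K$ \emph{prescribable}. For $n=1$ this says that $K$ is the Gauss curvature of $e^{-2\vp}g_{S^2}$. In general \eqref{eq:main} prescribes the Ricci potential, as
$$\mathrm{Ric}(\omega_\vp)-(n+1)\omega_\vp=-dd^c\log K .$$
It is the critical case of the Monge--Amp\`ere mean field equation, see \cite{Au}, \cite{Be} and, for domains, \cite{DWZ}. The automorphisms of $\PP$ cause a loss of compactness, and also an obstruction, which goes back to \cite{KW} for $n=1$ and to \cite{Fu}, \cite{Au} in general: every solution satisfies
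\begin{equation}\label{eq:kw}
\int (XK)\,e^{-(n+1)\vp}\omega^n=0
\end{equation}
for all real holomorphic vector fields $X$.

On $S^2$ the first existence theorem was Moser's for even functions \cite{Mo}. Symmetry was then replaced by min-max and index conditions in \cite{CY87} and \cite{CD}. In particular a positive Morse function with $\Delta K\neq0$ at its critical points is prescribable if
\begin{equation}\label{eq:cy}
\sum_{\nabla K(x)=0,\ \Delta K(x)<0}(-1)^{\mathrm{ind}(K,x)}\neq1 .
\end{equation}
For the scalar curvature of higher-dimensional spheres there are results of this kind in \cite{BC}, \cite{Li}, in \cite{CY91}, \cite{AGP} near constants, and in \cite{MM} under pinching conditions.

For \eqref{eq:main} with $n\ge2$ one can minimize if $K$ has enough symmetries, by the inequality of \cite{PSSW}. To our knowledge, however, neither the min-max theorems nor \eqref{eq:cy} had been extended to this equation. Apart from its being fully nonlinear, the new difficulty is that volume can concentrate along linear subspaces of any dimension, and not just at points. The same occurs for the real counterpart of \eqref{eq:main}, the centro-affine Minkowski problem \cite{CW}, whose discrete version has recently been treated by a homological criterion in \cite{Sh}.

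\medskip

Our first theorem solves the problem for a class of functions with no symmetry and arbitrarily large oscillation. A \emph{peak} centred at $[p]$, $|p|=1$, is a function
$$[z]\longmapsto f\big(|p^*z|^2/|z|^2\big),$$
where $f\in C^\infty([0,1])$ and, for some $t\in(0,1)$, $f=0$ on $[0,t]$ and $f'>0$ on $(t,1]$. Its support is a closed ball. Peaks $k_0,\dots,k_q$ with centres $p_i$ and supports $B_i$ are called \emph{narrow} if for every set of indices $I$
\begin{equation}\label{eq:N}\tag{$N$}
\text{some hyperplane meets all }(B_i)_{i\in I}\ \Longrightarrow\ (p_i)_{i\in I}\text{ lie in a hyperplane.}
\end{equation}
For any given centres this holds once the balls are small. It puts no restriction on the heights.

\begin{theorem}\label{t:peaks}
Let $n\ge1$, $a>0$ and $K=a+k_0+\dots+k_q$ with narrow peaks $k_i$. Then $K$ is prescribable if and only if the centres of the peaks span $\PP$. In that case all smooth functions sufficiently $C^1$-close to $K$ are prescribable as well.
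\end{theorem}

We turn to functions of arbitrary shape. Let $\cP$ be the compact convex set of non-negative Hermitian matrices of size $n+1$ and trace one, and $\cP_r\subset\cP$ the manifold of those of rank $r$. For $H\in\cP$ let $Z_H=H^{1/2}\xi$, with $\xi$ a standard complex Gaussian vector, and let $\mu_H$ be the law of $[Z_H]$. Thus $\mu_H$ is the volume of a Fubini--Study metric on the linear subspace $\mathbb P(\operatorname{Im}H)$. Given $k\in C^\infty(\PP)$, viewed also as a function on $\C^{n+1}\setminus\{0\}$, define a Hermitian matrix $\cL([z])$ by $v^*\cL v=|z|^2\sum k_{i\bar j}(z)v_i\bar v_j$, and set
\begin{equation}\label{eq:GN}
\Gamma(H)=\int k\,d\mu_H,\qquad
N(H)=\frac{\EE\big[|Z_H|^{-2}\cL([Z_H])\big]}{\EE\big[|Z_H|^{-2}\big]} .
\end{equation}
In rank one the denominator is infinite, and we put $N(pp^*)=\cL([p])$. The restriction of $N(H)$ to $\ker H$ is an averaged Levi form in the directions normal to the subspace. We shall assume that
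\begin{equation}\label{eq:nd}
\begin{array}{c}
\text{for $1\le r\le n$, at each critical point $H$ of $\Gamma|_{\cP_r}$,}\\
\text{the Hessian of $\Gamma|_{\cP_r}$ and the form $N(H)|_{\ker H}$ are non-degenerate.}
\end{array}
\end{equation}
This condition is generic, see Lemma \ref{l:N}. Let $\mathcal Z$ be the set of those critical points, of any rank $r\le n$, at which $N(H)|_{\ker H}$ is negative definite. Let $\iota(H)$ be the number of positive eigenvalues of the Hessian of $\Gamma|_{\cP_r}$ at $H$.

\begin{theorem}\label{t:index}
If $k$ satisfies \eqref{eq:nd}, then $\mathcal Z$ is finite. If moreover
\begin{equation}\label{eq:index}
\sum_{H\in\mathcal Z}(-1)^{\iota(H)}\neq1,
\end{equation}
then $e^{\e k}$ is prescribable for all small $\e>0$.
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item For $n=1$ condition \eqref{eq:index} is \eqref{eq:cy}. For $n\geq2$ the terms of rank one are the critical points of $k$ with negative definite Levi form. The other terms cannot be omitted, see Remark \ref{r:lines}.
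\item Unlike Theorem \ref{t:peaks}, Theorem \ref{t:index} is perturbative, as are \cite{CY91} and \cite{AGP}. We do not obtain an index formula far from constants.
\end{enumerate}
\end{remark}

Our last result is about the size of the set of prescribable functions. On spheres, density theorems were proved in \cite{BE} and \cite{Li}.

\begin{theorem}\label{t:dense}
Among the smooth positive functions on $\PP$, the prescribable ones are dense for the $C^{0,\beta}$ norm, for every $\beta<1$. They are not dense for the $C^2$ norm.
\end{theorem}

Let us describe the proof of Theorem \ref{t:peaks}. Equation \eqref{eq:main} is variational, and the sublevels of its functional lie in sublevels of the functional for $K\equiv1$. A comparison of this type is used in \cite{MM} to control the topology of sublevels. Here it gives compactness modulo automorphisms, by \cite{DR}. We lower the energy with a weighted version of the Ricci iteration of \cite{Ru}, \cite{Ke}, after which the measure $e^{-(n+1)\vp}\omega^n$ is comparable to some $\mu_H$.

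We have no finer information on concentration, but this is enough to determine some signs. Near a hyperplane spanned by centres, contracting towards the hyperplane lowers the energy. Near any other degenerate configuration in the relevant energy range, the left-hand side of \eqref{eq:kw} is bounded away from zero. The spanned hyperplanes therefore form an attracting set at infinity, and this set carries a non-trivial $(n-1)$-sphere. Some point of a disc filling the sphere must escape the attraction, and it leads to a solution.

For Theorem \ref{t:index} we build a self-map of $\cP$ whose fixed points are the interior critical points of $\Gamma$ and the points of $\mathcal Z$. The Lefschetz formula then replaces asymptotic expansions near the strata of $\partial\cP$.

\medskip

Section \ref{s:prel} contains the variational setting and the properties of the iteration. The existence statements are proved in Section \ref{s:ex} and the non-existence statements in Section \ref{s:nonex}. Two lemmas on the measures $\mu_H$ are deferred to an appendix.

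\section{Preliminaries}\label{s:prel}

We fix notation, list the known results that we use, and derive uniform bounds for the iteration.

\subsection{Variational structure}

Let $\cH$ be the space of smooth $\vp$ with $\omega_\vp>0$, modulo constants, with the $C^\infty$ topology. When a representative is needed we take $\sup\vp=0$. Set
$$E(\vp)=\frac1{n+1}\sum_{j=0}^n\int\vp\,\omega_\vp^j\wedge\omega^{n-j},\qquad J(\vp)=\int\vp\,\omega^n-E(\vp),$$
$$D_K(\vp)=-(n+1)E(\vp)-\log\int Ke^{-(n+1)\vp}\omega^n .$$
The critical points of $D_K$ are the solutions of \eqref{eq:main}, up to additive constants. If $\mu_\vp$ is the probability measure proportional to $e^{-(n+1)\vp}\omega^n$, then
\begin{equation}\label{eq:DK}
D_K(\vp)=D_1(\vp)-\log\int K\,d\mu_\vp .
\end{equation}

The group $G=GL(n+1,\C)$ acts on $\cP$ by $g\cdot H=gHg^*/\tr(gHg^*)$. It acts on $\cH$ by $\Omega_{g\cdot\vp}=g\,\Omega_\vp$, where
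$$\Omega_\vp=\{z\in\C^{n+1}:|z|^2e^{\vp([z])}<1\} .$$
The measure $\mu_\vp$ is the projection of the normalized Lebesgue measure of $\Omega_\vp$. We also set
$$H(\vp)=\int_{\Omega_\vp}zz^*\Big/\int_{\Omega_\vp}|z|^2\ \in\cP_{n+1}.$$
Then $\omega_{g\cdot\vp}=g_*\omega_\vp$, $\mu_{g\cdot\vp}=g_*\mu_\vp$ and $H(g\cdot\vp)=g\cdot H(\vp)$. In particular $K$ is prescribable if and only if $K\circ g$ is. For $H\in\cP_{n+1}$ the potential $\vp_H=H^{1/2}\cdot0$ satisfies $H(\vp_H)=H$ and $\mu_{\vp_H}=\mu_H$. The map $H\mapsto\mu_H$ is weakly continuous on all of $\cP$.

We rely on the following results.
\begin{enumerate}[label=(F\arabic*)]
\item \cite{Ya} Each smooth positive volume form of mass one is $\omega_\vp^n$ for a unique $\vp\in\cH$. By the implicit function theorem, $\vp$ depends continuously on the form in $C^\infty$.
\item \cite{DT}, \cite[Theorem 2.4 and Remark 2.5]{DR} The functional $D_1$ is $G$-invariant, $D_1\ge D_1(0)=0$, and $D_1(\vp)\ge C^{-1}\inf_{g}J(g\cdot\vp)-C$.
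\item \cite[Section 1]{BBEGZ} For each $s>0$, $\int e^{-s\vp}\omega^n$ is bounded on $\{\sup\vp=0,\ J(\vp)\le C\}$.
\item \cite{Ko} There is $\gamma\in(0,1)$ such that an $L^2$ bound on $\omega_\vp^n/\omega^n$ gives a bound on $\vp-\sup\vp$ in $C^{0,\gamma}$.
\item \cite{BT}, \cite{Bl}, \cite[Section 1]{BBEGZ} On bounded $\omega$-plurisubharmonic functions, $\omega_\vp^n$ and $E$ are continuous under uniform convergence. Moreover
$$I(\vp,\psi):=E(\psi)-E(\vp)-\int(\psi-\vp)\,\omega_\psi^n\ge0,$$
with equality only if $\vp-\psi$ is constant.
\item \cite[Theorem 1.1]{ST} Bounded $\omega$-plurisubharmonic weak solutions of the equation in \eqref{eq:main} are smooth.
\end{enumerate}

For a Hermitian matrix $A$ let $X_A$ be the vector field generating $[z]\mapsto[e^{-sA}z]$. By \eqref{eq:DK} and (F2),
\begin{equation}\label{eq:der}
\frac d{ds}\Big|_{s=0}D_K(e^{-sA}\cdot\vp)=-\int X_AK\,d\mu_\vp\Big/\int K\,d\mu_\vp .
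\end{equation}
This proves \eqref{eq:kw} for the fields $X_A$, which are the only ones we need. If $e\perp p$ are unit vectors, $u=|p^*z|^2/|z|^2$ and $x=|e^*z|^2/|z|^2$, then differentiation gives
\begin{equation}\label{eq:Xu}
X_{ee^*}\,u=2xu .
\end{equation}

\subsection{The weighted Ricci iteration}

By (F1) there is a continuous map $T_K:\cH\to\cH$ with
$$\omega_{T_K\vp}^n=K\mu_\vp\Big/\int K\,d\mu_\vp .$$
It satisfies $T_K(g\cdot\psi)=g\cdot T_{K\circ g}\psi$. Jensen's inequality for the measure $\omega_{T_K\vp}^n$ and the function $e^{-(n+1)(T_K\vp-\vp)}$ gives, as in \cite{Ru} and \cite{BBEGZ},
\begin{equation}\label{eq:drop}
D_K(T_K\vp)\le D_K(\vp)-(n+1)\,I(\vp,T_K\vp).
\end{equation}

\begin{lemma}\label{l:round}
Given $M>1$, there are $\Lambda\ge1$ and a set $\cC\subset\cH$, bounded in $C^{0,\gamma}$ and containing $0$, such that the following holds whenever $M^{-1}\le K\le M$.
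\begin{enumerate}[label=(\roman*)]
\item If $D_1(\vp)\le2\log M$, then $T_K\vp\in G\cdot\cC$.
\item If $\vp\in G\cdot\cC$, then
$$\Lambda^{-1}\mu_{H(\vp)}\le\mu_\vp\le\Lambda\mu_{H(\vp)},\qquad \Lambda^{-1}H(\vp)\le H(T_K\vp)\le\Lambda H(\vp).$$
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), (F2) allows us to write $\vp=g\cdot\psi$ with $J(\psi)$ bounded. By (F3) the density of $(K\circ g)\mu_\psi/\int K\circ g\,d\mu_\psi$ is bounded in $L^2$. By (F4) the potentials $T_{K\circ g}\psi$ then lie in a ball of $C^{0,\gamma}$ whose radius depends only on $M$ and $n$. We let $\cC$ be the intersection of this ball with $\cH$.

For (ii) write $\vp=g\cdot\psi$ with $\psi\in\cC$. Both $\psi$ and, by (F4), $T_{K\circ g}\psi$ are uniformly bounded. Hence $H(\psi)$ and $H(T_{K\circ g}\psi)$ are uniformly comparable to the identity, while $\mu_\psi$ and $\mu_{H(\psi)}$ are uniformly comparable to $\omega^n$. Acting by $g$ gives (ii), as normalizing the traces at most squares the constant.
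\end{proof}

\section{Existence results}\label{s:ex}

In the first three subsections $k=k_0+\dots+k_q$ is a fixed sum of narrow peaks $k_i=f_i(u_i)$, $u_i=|p_i^*z|^2/|z|^2$, and $p_0,\dots,p_n$ is a basis of $\C^{n+1}$. The existence parts of Theorems \ref{t:peaks} and \ref{t:dense} will both follow from the next statement.

\begin{proposition}\label{p:main}
Given $M>1$, there are $\delta>0$ and a compact set $\cQ\subset\{H\in\cP:\int k\,d\mu_H>0\}$ with the following property. Let $K=a+\tau(k+h)$, with $a,\tau>0$ and $h$ smooth, satisfy
\begin{equation}\label{eq:hyp}
M^{-1}\le K\le M,\qquad h\le\delta,\qquad \sup_{H\in\cQ}\int(|h|+|dh|)\,d\mu_H\le\delta .
\end{equation}
Then $K$ is prescribable.
\end{proposition}

\subsection{Sign estimates at infinity}

Take $\Lambda$ and $\cC$ from Lemma \ref{l:round}. For $t$ in the standard simplex $\Sigma\subset\mathbb R^{n+1}$ let $H_t=\sum_{j=0}^nt_jp_jp_j^*$. The support of $\mu_{H_t}$ contains a centre, so by compactness
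$$3c:=\min_{t\in\Sigma}\int k\,d\mu_{H_t}>0 .$$
We define
$$\cQ=\Big\{H\in\cP:\int k\,d\mu_H\ge c/\Lambda\Big\}.$$

Let $\Pi_1,\dots,\Pi_\nu$ be the hyperplanes spanned by centres, with unit normals $e_\alpha$. Put
$$x_\alpha=|e_\alpha^*z|^2/|z|^2,\qquad w_\alpha(H)=e_\alpha^*He_\alpha,\qquad X_\alpha=X_{e_\alpha e_\alpha^*} .$$
By \eqref{eq:N}, $\Pi_\alpha$ is disjoint from every $B_i$ with $p_i\notin\Pi_\alpha$. These balls therefore lie in $\{x_\alpha\ge c_0\}$ for some $c_0>0$. Outside them \eqref{eq:Xu} gives
\begin{equation}\label{eq:Xk}
X_\alpha k=2x_\alpha W_\alpha,\qquad W_\alpha:=\sum_{p_i\in\Pi_\alpha}u_if_i'(u_i)\ge0,
\end{equation}
and there $W_\alpha>0$ exactly where $k>0$. Consider the continuous functions on $\cP$
$$L_\alpha(H)=\int\big(\Lambda^{-1}(X_\alpha k)_+-\Lambda(X_\alpha k)_-\big)\,d\mu_H .$$
By Lemma \ref{l:round} and \eqref{eq:hyp}, if $\vp\in G\cdot\cC$ and $H(\vp)\in\cQ$, then
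\begin{equation}\label{eq:lower}
\tau^{-1}\int X_\alpha K\,d\mu_\vp\ge L_\alpha(H(\vp))-C_n\Lambda\delta .
\end{equation}

The first lemma expresses that the $\Pi_\alpha$ attract. It is proved in the Appendix.

\begin{lemma}\label{l:attr}
There are $\eta,c_1>0$ such that $L_\alpha(H)\ge c_1w_\alpha(H)$ for all $\alpha$ and all $H\in\cQ\cap\cP_{n+1}$ with $w_\alpha(H)\le\eta$.
\end{lemma}

The second one deals with all other degenerations.

\begin{lemma}\label{l:other}
If $H\in\cQ$ is singular and $w_\alpha(H)>0$ for every $\alpha$, then $\max_\alpha L_\alpha(H)>0$.
\end{lemma}

\begin{proof}
The support of $\mu_H$ is a proper linear subspace. By \eqref{eq:N} the centres of the balls that meet it do not span, so they lie in some $\Pi_\alpha$. Hence \eqref{eq:Xk} holds on this subspace. We have $x_\alpha>0$ almost everywhere for $\mu_H$, because $w_\alpha(H)>0$. Also $W_\alpha>0$ on a set of positive measure, because $H\in\cQ$. Thus $L_\alpha(H)>0$.
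\end{proof}

We decrease $\eta$ so that two more properties hold. First,
\begin{equation}\label{eq:mass}
w_\alpha(H)\le\eta\ \Longrightarrow\ \Lambda\sum_{p_i\notin\Pi_\alpha}\int k_i\,d\mu_H\le\frac c{2n+2}.
\end{equation}
This is possible since the sum is continuous in $H$ and vanishes when $w_\alpha(H)=0$. Second, if $\pi$ is the orthogonal projection onto the span of $\{e_\alpha:w_\alpha(H)\le\eta\}$, then
\begin{equation}\label{eq:half}
\tr(\pi H)\le\tfrac12 .
\end{equation}
This is possible since $\pi\le C\sum e_\alpha e_\alpha^*$, with the sum over the same indices.

We measure closeness to the hyperplanes by the continuous function
$$\Psi:\cP\to[0,\infty],\qquad\Psi(H)=\sum_\alpha\theta(w_\alpha(H)),\qquad\theta(w)=(\eta/w-1)_+^2,$$
and we write $\Psi(\vp)=\Psi(H(\vp))$. Let $R=9\nu\Lambda^2$, so that
\begin{equation}\label{eq:R}
\Psi(H)\ge R\ \Longrightarrow\ w_\alpha(H)\le\eta/(3\Lambda)\ \text{ for some }\alpha .
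\end{equation}
On $\{\Psi\le3R\}$ all the $w_\alpha$ are at least $w_*:=\eta/(1+\sqrt{3R})$. By Lemma \ref{l:other} and compactness there is $c_2>0$ with $\max_\alpha L_\alpha\ge c_2$ at the singular points of $\cQ\cap\{\Psi\le R\}$. We now fix $\delta$ with
\begin{equation}\label{eq:delta}
0<\delta\le c,\qquad C_n\Lambda\delta<\min\{c_1w_*,c_2\}.
\end{equation}

\subsection{A deformation of the sublevel}

Let $K$ satisfy \eqref{eq:hyp}. Since $H_t\in\cQ$, the number $\ell=\min_{t\in\Sigma}\int K\,d\mu_{H_t}$ is at least $\max\{M^{-1},a+2c\tau\}$. We work on
$$\cX=\{\vp\in G\cdot\cC:\ D_K(\vp)\le-\log\ell\},\qquad\cO=\{\vp\in\cX:\Psi(\vp)\ge R\}.$$
For $\vp\in\cX$, \eqref{eq:DK} and $D_1\ge0$ give $\int K\,d\mu_\vp\ge\ell$. Using also $h\le c$, we obtain
\begin{equation}\label{eq:X}
|D_K(\vp)|\le\log M,\quad D_1(\vp)\le2\log M,\quad\int k\,d\mu_\vp\ge c,\quad H(\vp)\in\cQ .
\end{equation}
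By Lemma \ref{l:round} and \eqref{eq:drop}, $T=T_K$ maps $\cX$ into itself. We compose it with two maps that move potentials along $G$-orbits.

\begin{lemma}\label{l:push}
There is a homotopy $F_s:\cX\to\cX$, $s\in[0,1]$, starting at the identity, along which $D_K$ does not increase and $\Psi$ does not decrease. The map $F=F_1$ satisfies
$$\Psi(\vp)\ge2\ \Longrightarrow\ \Psi(F\vp)\ge3R,$$
and $F\vp=g\cdot\vp$ with $g$ in a fixed compact subset of $G$.
\end{lemma}

\begin{proof}
On $\{0<\Psi<\infty\}$ let $A(H)=-\sum_\alpha\theta'(w_\alpha(H))\,e_\alpha e_\alpha^*$. The coefficients are non-negative and vanish unless $w_\alpha(H)<\eta$. The curve $e^{-sA}\cdot H$ has initial velocity $-AH-HA+2\tr(AH)H$, so the derivative of $\Psi$ along it is
$$b(H)=2\tr(AHA)-2(\tr AH)^2 .$$
By the Cauchy--Schwarz inequality and \eqref{eq:half},
$$0<(\tr AH)^2=(\tr A\pi H)^2\le\tr(AHA)\tr(\pi H)\le\tfrac12\tr(AHA).$$
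Thus $b>0$. The matrix $\tilde A=A/b$ is locally Lipschitz in $H$ and bounded on the compact set $\{1\le\Psi\le3R\}$.

Given $\vp\in\cX$ with $1\le\Psi(\vp)\le3R$, solve $\dot g=-\tilde A(g\cdot H(\vp))\,g$ with $g(0)=\mathrm{Id}$. Then $\Psi(g\cdot\vp)$ increases at unit speed. At any time at which $g\cdot\vp\in\cX$ and $\Psi\le3R$, the derivative of $D_K$ is strictly negative, by \eqref{eq:der}, \eqref{eq:lower}, Lemma \ref{l:attr} and \eqref{eq:delta}. So the trajectory stays in $\cX$ until $\Psi=3R$. For $y=\Psi(\vp)$ we follow it for the time
$$s\,\big(\min\{3R,\,1+3R(y-1)\}-y\big)_+ .$$
This time is continuous in $(s,y)$ and vanishes unless $1<y<3R$. It therefore defines $F_s$ on all of $\cX$, with the stated properties.
\end{proof}

Next, define a Hermitian matrix $v(\vp)$ by $\tr(v(\vp)A)=\int X_AK\,d\mu_\vp$ for all Hermitian $A$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,2R]$ and to $0$ on $[3R,\infty)$. Set
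$$Q\vp=\exp\big(-\sigma\chi(\Psi(\vp))\,v(\vp)\big)\cdot\vp .$$
The functions $A\mapsto\int K\circ e^{-A}\,d\mu_\vp$ are bounded in $C^2(\{|A|\le1\})$ uniformly in $\vp$, with gradient $v(\vp)$ at $0$. For a small $\sigma>0$ depending on $K$, Taylor's formula and \eqref{eq:DK} thus give
\begin{equation}\label{eq:Q}
D_K(Q\vp)\le D_K(\vp)-\frac\sigma{2M}\chi(\Psi(\vp))\,|v(\vp)|^2 .
\end{equation}
Hence $S=Q\circ F\circ T$ is a continuous self-map of $\cX$, and none of its three factors increases $D_K$.

To detect the topology of $\cO$, we give the centre $p_i$ the \emph{label} $\min\{j:p_i\in\operatorname{span}(p_0,\dots,p_j)\}$. Any $n+1$ centres with distinct labels form a basis. So for each $\alpha$ some label is missing among the centres in $\Pi_\alpha$. Let $m_j(\vp)$ be the sum of the integrals $\int k_i\,d\mu_\vp$ over the centres with label $j$. Since $\sum_jm_j\ge c$ on $\cX$, we obtain a continuous map
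$$\kappa:\cX\to\Sigma,\qquad\kappa_j=\frac{(m_j-\frac c{2n+2})_+}{\sum_l(m_l-\frac c{2n+2})_+} .$$
By \eqref{eq:mass} and Lemma \ref{l:round},
\begin{equation}\label{eq:facet}
w_\alpha(H(\vp))\le\eta\ \Longrightarrow\ \kappa_j(\vp)=0\ \text{ for every label $j$ missing in }\Pi_\alpha .
\end{equation}
In particular $\kappa\in\partial\Sigma$ wherever $\Psi>0$.

\begin{lemma}\label{l:inv}
We have $S(\cO)\subset\cO$, and $\kappa\circ S$ is homotopic to $\kappa$ as a map $\cO\to\partial\Sigma$.
\end{lemma}

\begin{proof}
Let $\vp\in\cO$. By \eqref{eq:R} and Lemma \ref{l:round} there is an $\alpha$ with $w_\alpha\le\eta/3$ at both $H(\vp)$ and $H(T\vp)$. By \eqref{eq:facet} the segment from $\kappa(\vp)$ to $\kappa(T\vp)$ lies in $\partial\Sigma$. Moreover $\Psi(T\vp)\ge4$. Hence $\kappa(F_sT\vp)\in\partial\Sigma$ for all $s$, and $\Psi(FT\vp)\ge3R$. The latter gives $S\vp=FT\vp\in\cO$.
\end{proof}

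\subsection{Peaks and density}

\begin{proof}[Proof of Proposition \ref{p:main}]
We argue in three steps.

\medskip\noindent{\bf Step 1.} \emph{Orbits that avoid $\cO$.} For $t\in\Sigma$ and small $\e>0$ let $t'_j=(1-\e)t_j+\e/(n+1)$, and let $\vp^t=\vp_{H_{t'}}$. Then $\vp^t\in\cX$, since $D_1(\vp^t)=0$. Suppose $t_j=0$, and let $\Pi_\alpha$ be spanned by the $p_l$ with $l\le n$, $l\ne j$. The label $j$ is missing in $\Pi_\alpha$, and $w_\alpha(H_{t'})\le\e$. So for $\e$ small $\vp^t\in\cO$ and $\kappa_j(\vp^t)=0$.

The map $t\mapsto\kappa(\vp^t)$ thus preserves each facet, and on $\partial\Sigma$ it is homotopic to the identity. By Lemma \ref{l:inv} the same is true on $\partial\Sigma$ for $t\mapsto\kappa(S^l\vp^t)$, for every $l\ge1$. This map is therefore onto $\Sigma$. At a preimage $t$ of an interior point we have $S^l\vp^t\notin\cO$, and by invariance no earlier iterate lies in $\cO$. By \eqref{eq:X} one of these iterates, say $\vp_l$, satisfies
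\begin{equation}\label{eq:ps}
S\vp_l\notin\cO,\qquad D_K(\vp_l)-D_K(S\vp_l)\le\frac{2\log M}l .
\end{equation}

\medskip\noindent{\bf Step 2.} \emph{No concentration.} Put $\psi_l=FT\vp_l$. Along a subsequence $H(\psi_l)\to H\in\cQ$. By \eqref{eq:Q} and \eqref{eq:ps}, $\chi(\Psi(\psi_l))\,v(\psi_l)\to0$. Hence also $H(S\vp_l)\to H$, and so $\Psi(H)\le R$. It follows that $\chi(\Psi(\psi_l))=1$ for large $l$, and that $v(\psi_l)\to0$. Passing to the limit in \eqref{eq:lower} we get
$$\max_\alpha L_\alpha(H)\le C_n\Lambda\delta<c_2 .$$
By the choice of $c_2$, the matrix $H$ is non-singular.

\medskip\noindent{\bf Step 3.} \emph{Convergence.} By Step 2 and Lemmas \ref{l:push} and \ref{l:round}, $H(T\vp_l)$ and $H(\vp_l)$ stay in a compact subset of $\cP_{n+1}$. Both $\vp_l$ and $T\vp_l$ belong to $G\cdot\cC$, and $H(\cC)$ is relatively compact in $\cP_{n+1}$. The group elements involved therefore stay in a compact set modulo scalars. So both sequences are bounded in $C^{0,\gamma}$, and along a subsequence $\vp_l\to\vp$ and $T\vp_l\to\psi$ uniformly. From (F5), \eqref{eq:drop} and \eqref{eq:ps} we find
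$$\omega_\psi^n=K\mu_\vp\Big/\int K\,d\mu_\vp,\qquad I(\vp,\psi)=0 .$$
Thus $\psi-\vp$ is constant, and after adding a constant $\vp$ is a bounded weak solution of \eqref{eq:main}. It is smooth by (F6), and $\omega_\vp>0$ because $K>0$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{t:peaks}]
Choose $M$ with $M^{-1}<a+k<M$. Proposition \ref{p:main} applies with $\tau=1$ and any $h$ of small $C^1$ norm.
\end{proof}

\begin{proof}[Proof of density in Theorem \ref{t:dense}]
Let $K_0>0$ be smooth. We may assume that its maximum $a$ is attained at $o=[1:0:\dots:0]$. Fix a sum $k$ of narrow peaks whose centres span and whose supports avoid $\{z_0=0\}$. Choose $M$ with $M^{-1}\le K_0$ and $a+k\le M$, and let $\delta,\cQ$ be as in Proposition \ref{p:main}.

On $\cQ$ the entry $H_{00}$ is bounded away from zero, since $H_{00}=0$ would imply $\int k\,d\mu_H=0$. So we can write $Z_H=\zeta v+Z'$, where $\zeta$ is the $0$-th coordinate of $Z_H$, $|v|\le C$, and $Z'$ is independent of $\zeta$. Let $x=|z_0|^2/|z|^2$. For small $s$ the event $x([Z_H])\le s$ forces $|\zeta|^2\le Cs|Z'|^2$. Consequently
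\begin{equation}\label{eq:tail}
\mu_H\{x\le s\}\le Cs\qquad\text{for all }H\in\cQ,\ s>0 .
\end{equation}

Fix $\beta'\in(\beta,1)$. For small $r>0$ let $g_r=\mathrm{diag}(1,r,\dots,r)$, $\tau=r^{\beta'}$ and
$$K_r=K_0+\tau\,k\circ g_r^{-1}.$$
The differential of a projective map $g$ at $[z]$ has norm at most $\|g\||z|/|gz|$. So $g_r^{-1}$ is $r^{-1}$-Lipschitz, and $\|K_r-K_0\|_{C^{0,\beta}}\le Cr^{\beta'-\beta}\to0$. Moreover
$$K_r\circ g_r=a+\tau(k+h),\qquad h=\tau^{-1}(K_0\circ g_r-a)\le0 .$$
As $dK_0(o)=0$ and $\operatorname{dist}([g_rz],o)\le Cr|z|/|g_rz|$, we have
$$|h|+|dh|\le C\tau^{-1}r\,|z|^2/|g_rz|^2\le C\tau^{-1}r\min\{x^{-1},r^{-2}\}.$$
By \eqref{eq:tail} the integral of this against $\mu_H$ is $O(r^{1-\beta'}|\log r|)$, uniformly on $\cQ$. Hence $K_r\circ g_r$, and with it $K_r$, is prescribable for small $r$.
\end{proof}

\subsection{Index counting}

Now $k$ is any smooth function, and $\Gamma$, $N$ are given by \eqref{eq:GN}. We extend $\Gamma$ by $\Gamma(sH)=\Gamma(H)$ for $s>0$. It is smooth on each $G$-orbit $\cP_r$, because $\Gamma(g\cdot H)=\int k\circ g\,d\mu_H$. Write $\rho(H)=\EE|Z_H|^{-2}$, and $k_A=z^*Az/|z|^2$ for Hermitian $A$. The next lemma is proved in the Appendix.

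\begin{lemma}\label{l:N}
\begin{enumerate}[label=(\roman*)]
\item $N$ is continuous on $\cP$, and $\rho$ is finite and continuous on $\cP\setminus\cP_1$.
\item For $H\in\cP_{n+1}$ one has $d\Gamma_H(A)=\rho(H)\tr(N(H)A)$.
\item The function $k+k_A$ satisfies \eqref{eq:nd} for almost every Hermitian $A$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{p:deg}
Assume \eqref{eq:nd}. Then $\mathcal Z$ is finite and the critical set of $\Gamma|_{\cP_{n+1}}$ is compact. For any open $U\Subset\cP_{n+1}$ containing this critical set,
$$\deg(-\nabla\Gamma,U,0)=1-\sum_{H\in\mathcal Z}(-1)^{\iota(H)} .$$
\end{proposition}

\begin{proof}
Define a Hermitian matrix $Y(H)$, continuous on $\cP$, by
$$\tr(Y(H)A)=-\int X_Ak\,d\mu_H=d\Gamma_H(AH+HA).$$
Call the compression of a Hermitian matrix to $\ker H$ its \emph{normal block}. The matrices $AH+HA$ are exactly those with zero normal block, and they form the tangent space at $H$ to the matrices of the same rank. So $H\in\cP_r$ is critical for $\Gamma|_{\cP_r}$ if and only if $Y(H)=0$. The matrix $Y$ has zero trace and zero normal block.

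Write $N=N_1+N_2$, with $N_2$ the normal block. In rank at least two, Lemma \ref{l:N} and continuity give $Y=\rho(NH+HN)=\rho(N_1H+HN_1)$. Hence $Y=0$ if and only if $N_1=0$, and
$$d\Gamma_H(Y+N_1)=\rho\tr\big(N_1(Y+N_1)\big)=2\rho^2\tr(N_1HN_1)+\rho\tr N_1^2 .$$
In rank one $N_1=0$, because $\cL([p])p=0$. There $Y=YH+HY$, so $d\Gamma_H(Y)=\tr Y^2$. In every rank, therefore,
\begin{equation}\label{eq:pseudo}
Y+N_1=0\ \text{ at critical points},\qquad d\Gamma_H(Y+N_1)>0\ \text{ elsewhere on }\cP_r .
\end{equation}

Let $(\cdot)_+$ denote the positive part of a Hermitian matrix. For $0<s\le s_0$, with $s_0$ small, consider the continuous maps
$$\Phi_s:\cP\to\cP,\qquad\Phi_s(H)=\frac{(H+sY+sN)_+}{\tr\,(H+sY+sN)_+}.$$
A matrix $H$ is fixed if and only if $Y+N_1$ is a multiple of $H$ and $N_2\le0$. We have $d\Gamma_H(H)=0$. So by \eqref{eq:pseudo} and \eqref{eq:nd} the fixed points are, for every $s$, the points of $\mathcal Z$ and the critical points of $\Gamma|_{\cP_{n+1}}$.

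Let $H_0\in\mathcal Z$ have rank $r$. Then $H_0+sN(H_0)$ has $r$ positive and $n+1-r$ negative eigenvalues, so $\Phi_s$ maps a neighbourhood of $H_0$ in $\cP$ into $\cP_r$. It follows that $H_0$ is an isolated fixed point. Since $\mathcal Z$ is the set of fixed points in the compact set $\partial\cP$, it is finite, and the other fixed points form a compact subset of $\cP_{n+1}$. By commutativity of the fixed point index \cite{GD}, the index at $H_0$ is that of the restriction of $\Phi_s$ to $\cP_r$.

For $H\in\cP_r$ near $H_0$ and all $s\in(0,s_0]$, the matrix $H+sY+sN$ is positive definite on $\operatorname{Im}H$ and negative definite on $\ker H$. Its positive part is thus its spectral truncation to the $r$ largest eigenvalues. This truncation is smooth near $H$, and its differential at $H$ deletes the normal block. Hence $\Phi_s(H)\in\cP_r$ and, uniformly in $H$,
$$\Phi_s(H)=H+s\big(Y+N_1-\tr(N_1)H\big)+O(s^2).$$
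Letting $s\to0$ and using \eqref{eq:pseudo}, we see that the index is the local degree of $-\nabla(\Gamma|_{\cP_r})$, namely $(-1)^{\iota(H_0)}$. The same expansion holds on $\overline U$, and shows that the index of $\Phi_s$ on $U$ is $\deg(-\nabla\Gamma,U,0)$. The total index is $1$, because $\cP$ is compact and convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:index}]
By Proposition \ref{p:deg}, $\mathcal Z$ is finite and $\nabla\Gamma$ has non-zero degree on $U$. We use a finite-dimensional reduction, as in \cite{CY91} and \cite{AGP}. The linearization at $0$ of
$$\psi\longmapsto\log(\omega_\psi^n/\omega^n)+(n+1)\psi$$
is $\Delta+(n+1)$, where $\Delta=\tr_\omega dd^c$. Its kernel is $\mathcal E=\{k_A:\tr A=0\}$. Apply the implicit function theorem in $C^{2,\gamma}$. For small $\e$ and all $H\in\overline U$ it gives $\psi\perp\mathcal E$ and $\lambda\in\mathcal E$, of size $O(\e)$ and continuous in $H$, such that
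$$\log(\omega_\psi^n/\omega^n)+(n+1)\psi=\e\,k\circ H^{1/2}+\lambda .$$
For $\tr A=0$ the density of $\mu_{\mathrm{Id}+sA}$ with respect to $\omega^n$ is $1+s(n+1)k_A+O(s^2)$. Testing the equation with $k_A$ therefore gives
$$-(n+1)\int\lambda\,k_A\,\omega^n=\e\,d\Gamma_H(H^{1/2}AH^{1/2})+O(\e^2|A|).$$
The maps $A\mapsto H^{1/2}AH^{1/2}$, taken modulo $H$, trivialize the tangent bundle of $\cP_{n+1}$. So $H\mapsto\lambda$ has non-zero degree on $U$ for small $\e$, and it vanishes at some $H$. The corresponding $\psi$ solves \eqref{eq:main} for $e^{\e k}\circ H^{1/2}$ and is smooth by (F6). Hence $e^{\e k}$ is prescribable.
\end{proof}

\section{Non-existence results}\label{s:nonex}

By \eqref{eq:kw}, $K$ is not prescribable if $X_AK\ge0$ and $X_AK\not\equiv0$ for some $A$. We use this to complete the proofs of Theorems \ref{t:peaks} and \ref{t:dense}.

\begin{proof}[Proof of non-existence in Theorem \ref{t:peaks}]
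If the centres do not span, they are all orthogonal to a unit vector $e$. By \eqref{eq:Xu},
$$X_{ee^*}K=2x\sum_iu_if_i'(u_i),$$
which is non-negative and not identically zero.
\end{proof}

\begin{proof}[Proof of non-density in Theorem \ref{t:dense}]
Let $A$ be diagonal with distinct positive entries. Then $k_A$ is a positive Morse function whose critical points are the $n+1$ coordinate points, and $X_{-A}$ is a positive multiple of $\nabla k_A$. A function $K$ that is $C^2$-close to $k_A$ has a critical point near each coordinate point. Choose $g$ close to the identity that sends the coordinate points to these. Then $K\circ g-k_A$ is small in $C^2$, and its gradient vanishes at the zeros of $\nabla k_A$. Hence
$$|\nabla(K\circ g-k_A)|\le\tfrac12|\nabla k_A|\quad\text{on }\PP .$$
So $\langle\nabla k_A,\nabla(K\circ g)\rangle\ge\frac12|\nabla k_A|^2$, and $K$ is not prescribable.
\end{proof}

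\begin{remark}\label{r:lines}
Counting only points in \eqref{eq:index} does not give existence. On $\mathbb{CP}^2$ let $x=|z_2|^2/|z|^2$ and
$$k=\chi(x)\,\hat k([z_0:z_1])-bx,$$
where $\hat k$ is a Morse function on $\mathbb{CP}^1$ satisfying \eqref{eq:cy}, and $\chi$ is a smooth function equal to $1$ near $0$ and to $0$ near $1$. For $e=(0,0,1)$ and $b$ large,
$$X_{ee^*}k=2x(1-x)(b-\chi'\hat k)\ge0,$$
so $e^{\e k}$ is not prescribable for any $\e>0$. Yet the critical points of $k$ with negative definite Levi form are those of $\hat k$ with negative Laplacian, and their count differs from $1$.
\end{remark}

\section{Appendix}

We prove the two lemmas on Gaussian vectors. We use that $\mathrm{Prob}(|\zeta|^2\le s)\le s/\lambda$ for a centred complex Gaussian variable $\zeta$ of variance $\lambda$. We also use that $\EE|Z_H|^{-7/2}$ stays bounded while the second largest eigenvalue of $H$ is bounded below, since $|z|^{-7/2}$ is locally integrable in $\C^2$.

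\begin{proof}[Proof of Lemma \ref{l:attr}]
We drop the index $\alpha$. Set
$$\mathcal G(H)=\int xW\,d\mu_H,\qquad\mathcal B(H)=\mu_H\{x\ge c_0\}.$$
By \eqref{eq:Xk} we have $L\ge2\Lambda^{-1}\mathcal G-C\mathcal B$. It is therefore enough to show that every sequence $H_j\in\cQ\cap\cP_{n+1}$ with $w_j=w(H_j)\to0$ has a subsequence along which
\begin{equation}\label{eq:claim}
\liminf\mathcal G(H_j)/w_j>0\qquad\text{and}\qquad\mathcal B(H_j)=o(\mathcal G(H_j)).
\end{equation}

Write $Z_j=Z_{H_j}$ and $y_j=e^*Z_j$, so that $y_j$ has variance $w_j$. Along a subsequence $H_j\to H\in\cQ$, and the unit vectors $w_j^{-1/2}H_j^{1/2}e$ converge. Then $Z_j\to Z=Z_H$ and $w_j^{-1/2}y_j\to y$ pointwise in $\xi$, with $y$ Gaussian of variance one. Since $w(H)=0$, the measure $\mu_H$ is carried by $\Pi$. Since $H\in\cQ$, it follows that $W([Z])>0$ with positive probability. Fatou's lemma gives
\begin{equation}\label{eq:fatou}
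\liminf\frac{\mathcal G(H_j)}{w_j}\ge\EE\Big[\frac{|y|^2}{|Z|^2}W([Z])\Big]>0 .
\end{equation}
For the second part of \eqref{eq:claim} we distinguish two cases.

\medskip\noindent{\bf Case 1.} \emph{$H$ has rank at least two.} By the inequalities of Markov and H\"older,
$$\mathcal B(H_j)\le C\,\EE\frac{|y_j|^3}{|Z_j|^3}\le Cw_j^{3/2}\big(\EE|Z_j|^{-7/2}\big)^{6/7}=o(w_j).$$

\medskip\noindent{\bf Case 2.} \emph{$H=pp^*$.} Then $W([p])>0$. Let $v_j\to p$ be unit eigenvectors for the largest eigenvalue of $H_j$. We write
\begin{equation}\label{eq:split}
Z_j=\zeta_jv_j+Z_j',\qquad Z_j'\perp v_j,
\end{equation}
where $\zeta_j$ is independent of $Z_j'$ and its variance tends to $1$. Let $y_j'=e^*Z_j'$, of variance $s_j\le w_j$. We have $y_j=(e^*v_j)\zeta_j+y_j'$ and $e^*v_j\to0$. So for large $j$ the event $x([Z_j])\ge c_0$ implies $|\zeta_j|^2\le4c_0^{-1}|y_j'|^2$. Therefore
$$\mathcal B(H_j)\le Cs_j\le Cw_j .$$
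If $s_j/w_j\to0$ along a subsequence, we are done. Otherwise the covariance matrices of $(\zeta_j,w_j^{-1/2}y_j)$ have determinants bounded away from zero. The limit $(\zeta,y)$ is then a non-degenerate Gaussian vector in $\C^2$, and $Z=\zeta p$. The expectation in \eqref{eq:fatou} equals $W([p])\,\EE[|y|^2|\zeta|^{-2}]=+\infty$, and \eqref{eq:claim} follows again.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:N}]
(i) Near a matrix of rank at least two the variables $|Z_H|^{-2}$ are uniformly integrable, which gives the continuity of $\rho$ and $N$ there. Clearly $N$ is also continuous along $\cP_1$.

Suppose that $H_j\to pp^*$, with $H_j$ of rank at least two. Then $\rho(H_j)\to\infty$ by Fatou's lemma. With the notation of \eqref{eq:split}, for each fixed $b>0$, conditioning on $Z_j'$ gives
$$\EE\big[|Z_j|^{-2};\,|\zeta_j|\le b|Z_j'|\big]\le\EE\big[|Z_j'|^{-2}\cdot Cb^2|Z_j'|^2\big]=Cb^2 .$$
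Outside this event $[Z_j]$ is within distance $C/b$ of $[v_j]$. Letting $j\to\infty$ and then $b\to\infty$, we obtain $N(H_j)\to\cL([p])$.

(ii) The density $\phi_H$ of $Z_H$ satisfies $\frac d{ds}|_{s=0}\phi_{H+svv^*}=\sum v_i\bar v_j\partial_i\partial_{\bar j}\phi_H$. The derivatives of $k$ of order $l\le2$ are $O(|z|^{-l})$, so $k\in W^{2,1}_{\rm loc}(\C^{n+1})$. Two integrations by parts give the formula for $A=vv^*$, and by linearity for all $A$.

(iii) Fix $H\in\cP_r$ with $r\le n$. Consider the linear map which sends $A$ to the pair $\big(d(\Gamma|_{\cP_r})_H,\ N(H)|_{\ker H}\big)$ computed for the function $k_A$. We claim that it is onto.

Suppose that a tangent vector, given by the curve $e^{-sA}\cdot H$, is annihilated by the differentials for all the functions $k_{A'}$. Taking $A'=A$ we find $\int X_Ak_A\,d\mu_H=0$. But $X_Ak_A=-2(|Az|^2/|z|^2-k_A^2)\le0$, with equality only at eigenvectors. So $A$ is a scalar on $\operatorname{Im}H$, and the tangent vector is zero. The first component is therefore onto. If next $AH=0$, then $k_A$ vanishes to second order along $\mathbb P(\operatorname{Im}H)$, and $\cL=A$ there. The pair is then $(0,A|_{\ker H})$, which proves the claim.

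Apply the parametric transversality theorem to the family $k+k_A$. For almost every $A$ the differential of $\Gamma|_{\cP_r}$ is transverse to the zero section. Moreover the pair avoids the set where the first component is zero and the second is degenerate, since this set is a finite union of submanifolds of codimension larger than $\dim\cP_r$. This is \eqref{eq:nd}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGP} A. Ambrosetti, J. Garcia Azorero, I. Peral, Perturbation of $\Delta u+u^{(N+2)/(N-2)}=0$, the scalar curvature problem in $\mathbb R^N$, and related topics. \emph{J. Funct. Anal.} 165 (1999).

\bibitem{Au} T. Aubin, R\'eduction du cas positif de l'\'equation de Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes \`a la d\'emonstration d'une in\'egalit\'e. \emph{J. Funct. Anal.} 57 (1984).

\bibitem{BC} A. Bahri, J.-M. Coron, The scalar-curvature problem on the standard three-dimensional sphere. \emph{J. Funct. Anal.} 95 (1991).

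\bibitem{BT} E. Bedford, B. A. Taylor, A new capacity for plurisubharmonic functions. \emph{Acta Math.} 149 (1982).

\bibitem{Be} R. J. Berman, A thermodynamical formalism for Monge--Amp\`ere equations, Moser--Trudinger inequalities and K\"ahler--Einstein metrics. \emph{Adv. Math.} 248 (2013).

\bibitem{BBEGZ} R. J. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties. \emph{J. Reine Angew. Math.} 751 (2019).

\bibitem{Bl} Z. B\l ocki, Uniqueness and stability for the complex Monge--Amp\`ere equation on compact K\"ahler manifolds. \emph{Indiana Univ. Math. J.} 52 (2003).

\bibitem{BE} J.-P. Bourguignon, J.-P. Ezin, Scalar curvature functions in a conformal class of metrics and conformal transformations. \emph{Trans. Amer. Math. Soc.} 301 (1987).

\bibitem{CY87} S.-Y. A. Chang, P. C. Yang, Prescribing Gaussian curvature on $S^2$. \emph{Acta Math.} 159 (1987).

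\bibitem{CY91} S.-Y. A. Chang, P. C. Yang, A perturbation result in prescribing scalar curvature on $S^n$. \emph{Duke Math. J.} 64 (1991).

\bibitem{CD} W. Chen, W. Ding, Scalar curvatures on $S^2$. \emph{Trans. Amer. Math. Soc.} 303 (1987).

\bibitem{CW} K.-S. Chou, X.-J. Wang, The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry. \emph{Adv. Math.} 205 (2006).

\bibitem{DR} T. Darvas, Y. A. Rubinstein, Tian's properness conjectures and Finsler geometry of the space of K\"ahler metrics. \emph{J. Amer. Math. Soc.} 30 (2017); arXiv:1506.07129.

\bibitem{DWZ} J. Deng, X.-J. Wang, B. Zhou, Moser--Trudinger inequalities and the complex Monge--Amp\`ere mean field equation. arXiv:2611.22876.

\bibitem{DT} W. Ding, G. Tian, The generalized Moser--Trudinger inequality. In \emph{Nonlinear Analysis and Microlocal Analysis}, World Scientific, 1992.

\bibitem{Fu} A. Futaki, An obstruction to the existence of Einstein K\"ahler metrics. \emph{Invent. Math.} 73 (1983).

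\bibitem{GD} A. Granas, J. Dugundji, \emph{Fixed Point Theory}. Springer, 2003.

\bibitem{KW} J. L. Kazdan, F. W. Warner, Curvature functions for compact 2-manifolds. \emph{Ann. of Math.} 99 (1974).

\bibitem{Ke} J. Keller, Ricci iterations on K\"ahler classes. \emph{J. Inst. Math. Jussieu} 8 (2009).

\bibitem{Ko} S. Ko\l odziej, H\"older continuity of solutions to the complex Monge--Amp\`ere equation with the right-hand side in $L^p$: the case of compact K\"ahler manifolds. \emph{Math. Ann.} 342 (2008).

\bibitem{Li} Y. Y. Li, Prescribing scalar curvature on $S^n$ and related problems, Part I. \emph{J. Differential Equations} 120 (1995).

\bibitem{MM} A. Malchiodi, M. Mayer, Prescribing Morse scalar curvatures: pinching and Morse theory. arXiv:1909.03190.

\bibitem{Mo} J. Moser, On a nonlinear problem in differential geometry. In \emph{Dynamical Systems}, Academic Press, 1973.

\bibitem{PSSW} D. H. Phong, J. Song, J. Sturm, B. Weinkove, The Moser--Trudinger inequality on K\"ahler--Einstein manifolds. \emph{Amer. J. Math.} 130 (2008).

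\bibitem{Ru} Y. A. Rubinstein, Some discretizations of geometric evolution equations and the Ricci iteration on the space of K\"ahler metrics. \emph{Adv. Math.} 218 (2008).

\bibitem{Sh} J. Shan, The discrete $L_p$ Minkowski problem for negative $p$. arXiv:2609.01429.

\bibitem{ST} G. Sz\'ekelyhidi, V. Tosatti, Regularity of weak solutions of a complex Monge--Amp\`ere equation. \emph{Anal. PDE} 4 (2011); arXiv:0912.1808.

\bibitem{Ya} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I. \emph{Comm. Pure Appl. Math.} 31 (1978).

\end{thebibliography}

\end{document}
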